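\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pk}{Pk}
\newcommand{\lPk}{\Pk^{(\ell)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Enriched $P$-partitions and sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-paragraph proof of Petersen's bijection for enriched $P$-partitions with values in a product of two alphabets. The proof uses only the associativity of the up-down order and the fact that a list of distinct elements can be sorted in exactly one way. It treats the interior and left cases together, and the type B case follows by symmetry. We then recover the two peak algebras of type A. We also show by example that, although the type B bijection holds, the type B peak classes do not span an algebra.
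\end{abstract}

\maketitle

\section{Introduction}

The \emph{descent algebra} \cite{Solomon} and the \emph{peak algebras} \cite{ABN, Nyman} of the symmetric group can be explained by one kind of identity, in which a $P$-partition with values in a product of two alphabets is split into two $P$-partitions. For descents the identity is due to Ira Gessel \cite{Gessel}. For peaks it is the main theorem of Kyle Petersen's paper \cite{Petersen}, a condensed version of \cite{Petersen2}. Here we give a simpler proof of Petersen's theorem.

Put $\pi(0)=0$ for $\pi\in\mathfrak{S}_n$, where $n\geq 1$. The \emph{left peak set} and \emph{interior peak set} of $\pi$ are
\begin{align*}
\lPk(\pi) &:= \{\, i\in[1,n-1] \mid \pi(i-1)<\pi(i)>\pi(i+1)\,\},\\
\Pk(\pi) &:= \lPk(\pi)\setminus\{1\}.
\end{align*}
Thus $\pi=(3,1,4,2)$ has $\lPk(\pi)=\{1,3\}$ and $\Pk(\pi)=\{3\}$. For a signed permutation $\pi\in\mathfrak{B}_n$, the set $\Pk_B(\pi)$ is defined like $\lPk(\pi)$, with $0$ added when $\pi(1)<0$. For instance, $\Pk_B(-3,2,1)=\{0,2\}$. We compose permutations from right to left.

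John Stembridge \cite{Stembridge} introduced enriched $P$-partitions and connected them with interior peaks. Kathryn Nyman \cite{Nyman} proved that the sums over interior peak classes span a subalgebra $\mathfrak{P}_n$ of $\mathbb{Z}[\mathfrak{S}_n]$. Marcelo Aguiar, Nantel Bergeron, and Nyman \cite{ABN} did the same for left peaks, obtaining an algebra $\mathfrak{P}_n^{(\ell)}$. Petersen's route to these algebras is a bijection
\begin{equation}\label{eq:intro}
\E(\pi;S\times T)\longleftrightarrow\coprod_{\sigma\tau=\pi}\E(\tau;S)\times\E(\sigma;T)
\end{equation}
between sets of enriched partitions, which comes in interior, left, and type B versions \cite[Theorems 2.4 and 2.8]{Petersen}. It has since been applied to card shuffling \cite{FP} and to permutation enumeration \cite{Ozdemir}.

We know of two earlier lines of argument. Petersen splits each inequality between consecutive pairs into cases, which divides the left side of \eqref{eq:intro} into $2^{n-1}$ classes. He attaches a zig-zag poset to each class, applies the fundamental lemma of enriched $P$-partitions, and matches linear extensions with descent classes. The second argument is probabilistic. Persi Diaconis, Jason Fulman, and Susan Holmes \cite[Section 4.1]{DFH} compose piecewise linear maps at random points to find the convolution of two shuffles in which some packets are reversed; see also \cite{BD, Fulman}. This gives the counting form of \eqref{eq:intro} in type A, as an equality of probability distributions.

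Our proof treats the permutation $\pi$ as a third coordinate, next to the two alphabets. An enriched $\pi$-partition is then an increasing list of triples, and \eqref{eq:intro} comes from bracketing the triples in two ways. The proof needs no cases, auxiliary posets, descent sets, fundamental lemma, or probability. It produces Petersen's bijection together with its inverse, for arbitrary signed alphabets.

The ingredients are old. Sorting a word with ties broken by labels is \emph{standardization} \cite{DHT}, \cite[Section 5.3]{GR}. Its signed form underlies the fundamental lemma in \cite{Stembridge} and the sorting permutations of \cite{FP}, and general signed alphabets appear in \cite{Grinberg}. Sorting pairs one coordinate at a time is radix sorting \cite[Section 5.2.5]{Knuth}, which is also the idea behind the shuffling results above. Associativity of the lexicographic order is used in \cite{NT} to show that an internal coproduct is coassociative. Our contribution is to reduce the whole of \eqref{eq:intro} to these ideas.

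The proof is in section \ref{sec:epp}, which relies on no outside result. Sections \ref{sec:gf}--\ref{sec:spec} derive the known consequences, with proofs.

\begin{remark}
The type B bijection is used in \cite[Theorem 4.3]{Petersen} to conclude that the sums over type B peak classes span an algebra. That conclusion fails for $n=3$, as we show in section \ref{sec:neg}.
\end{remark}

\section{Enriched $P$-partitions}\label{sec:epp}

A \emph{chain} is a totally ordered set, and ``increasing'' always means strictly increasing. A \emph{signed chain} is a chain $A$ in which each letter $a$ has a sign $\varepsilon(a)=\pm1$. Any chain $S$ gives two signed chains. We get $S'$ by replacing each $s\in S$ with two adjacent letters $-s<s$, the first negative and the second positive. We get $S^{(\ell)}$ by adding to $S'$ a least letter $0$, which is positive. For the positive integers $\PP$, the chain $\PP^{(\ell)}$ is
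\[ 0<-1<1<-2<2<\cdots. \]

If $A$ is a signed chain and $X$ is a chain, let $A\ltimes X$ be the set $A\times X$ with Petersen's \emph{up-down order}. That is, $(a,x)<(a',x')$ when
\begin{enumerate}
\item $a<a'$, or
\item $a=a'$ is positive and $x<x'$, or
\item $a=a'$ is negative and $x>x'$.
\end{enumerate}
If $X$ is also signed, we put $\varepsilon(a,x)=\varepsilon(a)\varepsilon(x)$. This rule encodes the relations $\leq^+$ and $\leq^-$ on pairs in \cite{Petersen}, where $(s,t)\leq^+(s,t)$ holds exactly when $s$ and $t$ have the same sign.

\begin{obs}\label{obs:assoc}
For signed chains $A$, $B$ and a chain $X$, we have
\[(A\ltimes B)\ltimes X=A\ltimes(B\ltimes X).\]
\end{obs}

Indeed, on both sides two triples are compared in the first coordinate where they differ, and the comparison is reversed exactly when the signs of the earlier coordinates have product $-1$.

\begin{defn}[Enriched $P$-partition]
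Let $P$ be a partial order on $[n]$. An \emph{enriched $P$-partition} with values in a signed chain $A$ is a map $f:[n]\to A$ such that $i<_Pj$ implies $(f(i),i)<(f(j),j)$ in $A\ltimes[n]$.
\end{defn}

Spelled out, this is the usual definition: $f(i)\leq f(j)$, where a tie must be at a positive letter if $i<j$ and at a negative letter if $i>j$. The choice $A=S'$ gives Stembridge's enriched $P$-partitions, and $A=S^{(\ell)}$ gives the left enriched ones.

We only need the total orders $\pi(1)<_P\cdots<_P\pi(n)$ with $\pi\in\mathfrak{S}_n$. Recording $f$ by the word $a_i=f(\pi(i))$, the set of enriched $\pi$-partitions becomes
\begin{equation}\label{eq:def}
\E(\pi;A)=\{\,a\in A^n \mid i\mapsto(a_i,\pi(i)) \text{ is increasing in } A\ltimes[n]\,\}.
\end{equation}
We write a word in $A\ltimes B$ as a pair of words $(a,t)$. Here is the main theorem.

\begin{thm}\label{thm:A}
For all signed chains $A$, $B$ and all $\pi\in\mathfrak{S}_n$, the rule
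\[(\tau,a,b)\mapsto(a,b\circ\tau)=\big((a_1,b_{\tau(1)}),\ldots,(a_n,b_{\tau(n)})\big)\]
defines a bijection
\[ \coprod_{\sigma\tau=\pi}\E(\tau;A)\times\E(\sigma;B)\longrightarrow\E(\pi;A\ltimes B). \]
\end{thm}

\begin{proof}
Take any words $a\in A^n$ and $t\in B^n$. The pairs $u_i=(t_i,\pi(i))$ are distinct elements of the chain $B\ltimes[n]$. So there is exactly one permutation $\tau$ for which
\[ j\mapsto u_{\tau^{-1}(j)}=\big(t_{\tau^{-1}(j)},\,\pi\tau^{-1}(j)\big) \]
is increasing, namely the one for which $\tau(i)$ is the rank of $u_i$. By \eqref{eq:def}, this says that there is exactly one way to write $\pi=\sigma\tau$ and $t=b\circ\tau$ with $b\in\E(\sigma;B)$. For this $\tau$ we have
\begin{align*}
(a,t)\in\E(\pi;A\ltimes B)
&\iff i\mapsto(a_i,u_i)\text{ is increasing}\\
&\iff i\mapsto(a_i,\tau(i))\text{ is increasing}\\
&\iff a\in\E(\tau;A).
\end{align*}
The first step is Observation \ref{obs:assoc}, and the second holds because the $u_i$ and their ranks are in the same relative order. Hence $(a,t)$ has exactly one preimage if it lies in $\E(\pi;A\ltimes B)$, and none otherwise.
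\end{proof}

For example, let $A=B=\PP'$, $\pi=(3,1,4,2)$, $a=(-1,-1,1,1)$, and $t=(2,2,-1,2)$. The pairs $u_i$ are $(2,3)$, $(2,1)$, $(-1,4)$, $(2,2)$, so their ranks are $\tau=(4,2,1,3)$. Sorting the pairs and reading off the two coordinates gives $b=(-1,2,2,2)$ and $\sigma=(4,1,2,3)$.

\begin{remark}
Taking $(A,B)=(S',T')$ and $(A,B)=(S^{(\ell)},T^{(\ell)})$ gives the two bijections of \cite[Theorem 2.4]{Petersen}. In the second of these, the superscript $(\ell)$ is missing from the last factor as printed; it is present in the generating function version \cite[(4.2)]{Petersen}. The right side as printed corresponds to $(A,B)=(S^{(\ell)},T')$, which Theorem \ref{thm:A} also covers.
\end{remark}

We turn to type B. Call a signed chain \emph{symmetric} if it has an involution $a\mapsto-a$ that reverses the order and preserves $\varepsilon$. The example used in \cite{Petersen} is the chain $\pm S'$,
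\[ \cdots<-s_2<-s_2^{-1}<-s_1<-s_1^{-1}<s_0<s_1^{-1}<s_1<s_2^{-1}<s_2<\cdots, \]
in which $\varepsilon$ is the exponent and $s_0=-s_0$ is positive. Suppose that $A$ is symmetric and that $x\mapsto-x$ is an order-reversing involution of a chain $X$. Since $\varepsilon(-a)=\varepsilon(a)$, the map $(a,x)\mapsto(-a,-x)$ reverses the order of $A\ltimes X$. In particular, $A\ltimes B$ is symmetric when $A$ and $B$ are.

Now index words and permutations by $[-n,n]$, and call a word \emph{odd} if $a_{-i}=-a_i$ for all $i$. The group $\mathfrak{B}_n$ consists of the odd permutations of $[-n,n]$.

\begin{defn}[Type B enriched $\pi$-partition]
For $\pi\in\mathfrak{B}_n$ and $A$ symmetric, $\E_B(\pi;A)$ is the set of odd words $a$ such that $i\mapsto(a_i,\pi(i))$ is increasing in $A\ltimes[-n,n]$.
\end{defn}

For $A=\pm S'$ this is the set described in \cite[(2.9)]{Petersen}, because $a_0=s_0$ and the inequalities to the left of $0$ mirror those to the right. The next result is therefore \cite[Theorem 2.8]{Petersen} when $(A,B)=(\pm S',\pm T')$.

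\begin{thm}\label{thm:B}
For all symmetric signed chains $A$, $B$ and all $\pi\in\mathfrak{B}_n$, the same rule defines a bijection
\[ \coprod_{\substack{\sigma,\tau\in\mathfrak{B}_n\\ \sigma\tau=\pi}}\E_B(\tau;A)\times\E_B(\sigma;B)\longrightarrow\E_B(\pi;A\ltimes B). \]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:A} with $[-n,n]$ in place of $[2n+1]$. We must check that $(a,t)$ is odd if and only if $\tau$, $a$, and $b$ are; then $\sigma=\pi\tau^{-1}$ is odd as well. If $\tau$ and $b$ are odd, so is $t=b\circ\tau$. Conversely, if $t$ is odd then $u_{-i}=-u_i$. Negation reverses the order of $B\ltimes[-n,n]$, so it exchanges the $k$-th smallest of the $u_i$ with the $k$-th largest. Thus $\tau$ is odd, and so is $b=t\circ\tau^{-1}$.
\end{proof}

\section{Generating functions}\label{sec:gf}

Give each letter $a$ a monomial weight $w(a)$, using each monomial only finitely often, and put $w(a,b)=w(a)w(b)$. Define
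\[ \Lambda(\pi;A):=\sum_{a\in\E(\pi;A)}w(a_1)\cdots w(a_n). \]
In type B we require $w(-a)=w(a)$, and define $\Lambda_B$ by the same sum over $\E_B(\pi;A)$. In both types the weights of $b_{\tau(1)},\ldots,b_{\tau(n)}$ are a rearrangement of those of $b_1,\ldots,b_n$. So our bijections preserve weight, and we obtain the following form of \cite[Theorems 4.1 and 4.2]{Petersen}.

\begin{cor}\label{cor:gf}
For $\pi\in\mathfrak{S}_n$,
\[ \Lambda(\pi;A\ltimes B)=\sum_{\sigma\tau=\pi}\Lambda(\tau;A)\Lambda(\sigma;B). \]
The same identity holds for $\Lambda_B$, with $\pi,\sigma,\tau\in\mathfrak{B}_n$.
\end{cor}

The next two lemmas connect these functions with peaks. They are due to Stembridge \cite{Stembridge} in the interior case and to Petersen \cite{Petersen} in the left case. We include the short proofs.

Let $U$ be a weighted chain. In $U^{(\ell)}$, give both $-u$ and $u$ the weight $w(u)$, and give $0$ a weight $w_0$. For $E=\{e_1<\cdots<e_k\}\subset[0,n-1]$, put $e_{k+1}=n$ and
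\[ M_E:=w_0^{e_1}\sum_{u_1<\cdots<u_k}\ \prod_{j=1}^k w(u_j)^{e_{j+1}-e_j}, \]
where the $u_j$ range over $U$.

\begin{lem}\label{lem:peak}
For $\pi\in\mathfrak{S}_n$,
\[ \Lambda(\pi;U^{(\ell)})=\sum_{\substack{E\subset[0,n-1]\\ \lPk(\pi)\subset E\cup(E+1)}}2^{|E|}M_E. \]
Thus $\Lambda(\pi;U^{(\ell)})$ depends only on $\lPk(\pi)$. After setting $w_0=0$, it depends only on $\Pk(\pi)$.
\end{lem}

\begin{proof}
The absolute values of a word in $\E(\pi;U^{(\ell)})$ weakly increase. They equal $0$ on some interval $[1,e_1]$, possibly empty, and take values $u_1<\cdots<u_k$ on blocks $[e_j+1,e_{j+1}]$. Fix these data and count the choices of signs.

On $[1,e_1]$ the permutation $\pi$ must increase, which means that it has no left peak in $[1,e_1-1]$. On the $j$-th block the negative letters come first, and $\pi$ must decrease along them and increase along the positive letters. This is impossible if $\pi$ has a peak in $[e_j+2,e_{j+1}-1]$. Otherwise there are two choices, since all signs are forced except the one at the smallest value of $\pi$ in the block. The forbidden peak positions are exactly those of $[1,n-1]$ outside $E\cup(E+1)$, which proves the formula.

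When $w_0=0$, only the sets $E$ containing $0$ contribute. For these $1\in E+1$, so a peak at $1$ imposes no condition.
\end{proof}

Take $U=\PP$, with $w(s)=x_s$ and $w_0=x_0$. Write $K^{(\ell)}_I(X)$ for $\Lambda(\pi;\PP^{(\ell)})$ when $\lPk(\pi)=I$, and write $K_I(X)$ for its value at $x_0=0$ when $\Pk(\pi)=I$.

\begin{lem}\label{lem:indep}
The $K_I^{(\ell)}$ are linearly independent, and so are the $K_I$.
\end{lem}

\begin{proof}
Here the $M_E$ are nonzero and have no monomials in common. Put $d(I)=\sum_{i\in I}(n-i)$, and let $I$, $J$ be peak sets with $J\subset I\cup(I+1)$. Send $j\in J$ to $j$ if $j\in I$, and to $j-1$ otherwise. This map $J\to I$ is injective, since $J$ has no two consecutive elements. Hence $d(J)\leq d(I)$, with equality only if $J=I$. The coefficients of $M_I$ in $K_J^{(\ell)}$ therefore form a triangular matrix with nonzero diagonal. The same is true of the coefficients of $M_{I\cup\{0\}}$ in $K_J$.
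\end{proof}

\section{Duality}\label{sec:dual}

To pass from Corollary \ref{cor:gf} to the peak algebras, we need to know that its left side depends only on the peaks of $\pi$. Give the letter $(s,t)$ of $\PP^{(\ell)}\ltimes\PP^{(\ell)}$ the weight $x_{|s|}y_{|t|}$.

\begin{lem}\label{lem:twins}
As a weighted signed chain, $\PP^{(\ell)}\ltimes\PP^{(\ell)}$ is isomorphic to $U^{(\ell)}$ for some weighted chain $U$, with $w_0=x_0y_0$.
\end{lem}

\begin{proof}
Call two adjacent letters \emph{twins} if they have equal weight, the smaller is negative, and the larger is positive. We must divide all letters except the positive least letter $(0,0)$ into twins; $U$ is then the chain of these pairs. Each column $\{s\}\times\PP^{(\ell)}$ is a copy of $\PP^{(\ell)}$, either unchanged or with both order and signs reversed. In either case $(s,-t)$ and $(s,t)$ are twins for $t\geq1$. For $s\geq1$, the negative letter $(-s,0)$ ends its column and the positive letter $(s,0)$ begins the next, so these are twins too.
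\end{proof}

Let $v_I$ and $v_I^{(\ell)}$ be the sums of the permutations with interior peak set $I$ and left peak set $I$, respectively. Their spans are $\mathfrak{P}_n$ and $\mathfrak{P}_n^{(\ell)}$, and $\mathfrak{P}_n\subset\mathfrak{P}_n^{(\ell)}$.

\begin{thm}[\cite{ABN, Nyman}]
The space $\mathfrak{P}^{(\ell)}_n$ is a subalgebra of $\mathbb{Z}[\mathfrak{S}_n]$, and $\mathfrak{P}_n$ is a two-sided ideal of it.
\end{thm}

\begin{proof}
Let $c_{I,J}^\pi$ count the factorizations $\sigma\tau=\pi$ with $\lPk(\tau)=I$ and $\lPk(\sigma)=J$. This is the coefficient of $\pi$ in $v^{(\ell)}_Jv^{(\ell)}_I$. Corollary \ref{cor:gf} gives
\begin{equation}\label{eq:coprod}
\Lambda(\pi;\PP^{(\ell)}\ltimes\PP^{(\ell)})=\sum_{I,J}c_{I,J}^\pi\,K_I^{(\ell)}(X)K_J^{(\ell)}(Y).
\end{equation}
By Lemmas \ref{lem:peak} and \ref{lem:twins}, the left side depends only on $\lPk(\pi)$. By Lemma \ref{lem:indep}, so does each $c^\pi_{I,J}$. Thus $v^{(\ell)}_Jv^{(\ell)}_I\in\mathfrak{P}^{(\ell)}_n$.

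Now set $x_0=0$ or $y_0=0$. Then $w_0=0$, so the left side depends only on $\Pk(\pi)$. On the right, interior peak sets replace left peak sets in the corresponding factor. The same argument shows that $v_J^{(\ell)}v_I$ and $v_Jv_I^{(\ell)}$ lie in $\mathfrak{P}_n$.
\end{proof}

Read as a coproduct on the span of the $K_I^{(\ell)}$, formula \eqref{eq:coprod} has the same structure constants as the multiplication in $\mathfrak{P}_n^{(\ell)}$. Setting $x_0=y_0=0$ gives the corresponding statement for the $K_I$ and $\mathfrak{P}_n$. These are the type A dualities of \cite[Section 4]{Petersen}.

\section{Specializations}\label{sec:spec}

Let $A_p$ be the chain of $p$ letters with alternating signs and positive greatest letter. Then
\[ [k]'\cong A_{2k},\qquad [k]^{(\ell)}\cong A_{2k+1},\qquad \pm[k]'\cong A_{4k+1}. \]
Define $\rho_p:=\sum_{\pi\in\mathfrak{S}_n}|\E(\pi;A_p)|\,\pi$. For $p\equiv1\pmod 4$, define $\rho_{B,p}$ in the same way from $\mathfrak{B}_n$ and $\E_B$.

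\begin{cor}
We have $\rho_q\rho_p=\rho_{pq}$ and $\rho_{B,q}\rho_{B,p}=\rho_{B,pq}$.
\end{cor}

\begin{proof}
Signs alternate within each column of $A_p\ltimes A_q$. Where one column ends and the next begins, the two letters have the same second coordinate and first coordinates of opposite sign. The greatest letter is positive, so $A_p\ltimes A_q\cong A_{pq}$. This isomorphism respects negation, since a finite chain has only one order-reversing bijection. Now apply Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

By Lemma \ref{lem:peak}, each $|\E(\pi;A_{2k})|$ is a polynomial in $k$. So the case of even $p$ and $q$ gives the polynomial identity $\rho(x)\rho(y)=\rho(xy)$ of \cite[Theorem 5.1]{Petersen}.

\section{Negative results}\label{sec:neg}

The proof of Lemma \ref{lem:twins} does not carry over to type B. In a negative column $\{s\}\times(\pm T')$, the negative letter $(s,t_0)$ is followed by a positive letter of a different weight, so it has no twin. The conclusion of section \ref{sec:dual} fails as well. Let $v_{B,I}$ be the sum of the signed permutations with type B peak set $I$.

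\begin{thm}
The span of the $v_{B,I}$ in $\mathbb{Z}[\mathfrak{B}_3]$ is not closed under multiplication.
\end{thm}

\begin{proof}
Both $\pi=(2,1,3)$ and $\pi'=(3,2,1)$ have type B peak set $\{1\}$. The signed permutations $\sigma$ with $\Pk_B(\sigma)=\{2\}$ are those with $0<\sigma(1)<\sigma(2)>\sigma(3)$. There are five:
\[
\begin{array}{c|c|c|c}
\sigma & \sigma^{-1} & \sigma^{-1}\pi & \sigma^{-1}\pi'\\ \hline
(1,2,-3) & (1,2,-3) & (2,1,-3) & (-3,2,1)\\
(1,3,2) & (1,3,2) & (3,1,2) & (2,3,1)\\
(1,3,-2) & (1,-3,2) & (-3,1,2) & (2,-3,1)\\
(2,3,1) & (3,1,2) & (1,3,2) & (2,1,3)\\
(2,3,-1) & (-3,1,2) & (1,-3,2) & (2,1,-3)
\end{array}
\]
In the last two columns, only $(-3,2,1)$ has peak set $\{0,2\}$. So in the product $v_{B,\{2\}}\,v_{B,\{0,2\}}$, the coefficient of $\pi$ is $0$ and the coefficient of $\pi'$ is $1$.
\end{proof}

This contradicts \cite[Theorem 4.3]{Petersen}. We do not know whether the failure has been recorded before. It does not affect the type B bijection or its generating function identity, which are Theorem \ref{thm:B} and Corollary \ref{cor:gf}.

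\end{document}
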